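\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\NN{\mathbb{N}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\RR{\mathbb{R}}
\newcommand\BB{\mathcal{B}}
\newcommand\OO{\mathcal{O}}
\newcommand\eps{{\varepsilon}}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\diam{diam}
\DeclareMathOperator\ent{ent}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title{On the intersections of the graph of the Takagi function with straight lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lines of integer slope are known to meet the graph of Takagi's function $T$ in sets of Hausdorff dimension at most $\frac12$. We treat all lines. Some line of slope $\alpha$ meets the graph in a set of positive dimension if and only if $\alpha$ is a rational number with odd denominator. The dimension never exceeds $\frac12$, and this value is attained only for integer slopes. We then take up Knuth's questions about rational values, for the equation $T(x)+\alpha x=y$. When $\alpha$ has even denominator we answer them completely: no rational $y$ gives uncountably many solutions, and for a set of rationals $y$ of density one there are finitely many solutions, all irrational. For $T$ itself we show that a rational level set is uncountable if and only if it contains an irrational number whose binary expansion has entropy less than $\frac15$. Finally, the largest dimension of a level set of the Takagi--van der Waerden function is shown to be $\frac12$ in every base. The main idea is to run the set equation for the level sets backwards, where it is governed by congruences rather than inequalities.
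\end{abstract}

\section{Introduction}

Takagi's continuous nowhere-differentiable function \cite{Takagi} is
\[
T(x)=\sum_{n=0}^\infty 2^{-n}\phi(2^nx),\qquad \phi(x):=\dist(x,\ZZ).
\]
This paper is about its \emph{slices}
\[
L(\alpha,y):=\{x\in[0,1]: T(x)+\alpha x=y\},\qquad \alpha,y\in\RR,
\]
which describe how the graph of $T$ meets an arbitrary non-vertical line. We call $\alpha$ the slope; its sign is immaterial because the graph is symmetric.

A good deal is known about the level sets $L(0,y)$. Buczolich \cite{Buczolich} proved that almost all of them are finite. Allaart \cite{A-finite} derived a system of set equations for them, deduced that every positive even integer occurs as a cardinality, and conjectured that each occurs with positive probability. This conjecture has recently been proved by Jiang \cite{Jiang}. At the other extreme, Kahane's description \cite{Kahane} of $L(0,\frac23)$ shows it to be a Cantor set of dimension $\frac12$. Maddock \cite{Maddock} conjectured that no level set has larger dimension, de Amo et al.\ \cite{deAmo} proved this, and Allaart \cite{A-dim} obtained the same bound for all integer slopes and for all signed Takagi functions. Anttila, B\'ar\'any and K\"aenm\"aki \cite{ABK} studied slices in arbitrary directions for rougher Takagi functions, whose graphs have dimension greater than one. For $T$ itself, we know of no earlier determination of the size of the largest slice in any non-integer direction.

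A second group of problems is arithmetic, and goes back to Knuth \cite[Section 7.2.1.3, Exercises 82--83]{Knuth}; see also \cite[Problem 6.2]{AK}, \cite[Section 14]{Lagarias} and \cite[Section 4]{A-finite}. The function $T$ maps rationals to rationals, and one asks about the converse. For $\alpha=0$ and rational $y$ the questions are these.
\begin{enumerate}
\item[(K1)] For which $y$ is $L(\alpha,y)$ uncountable?
\item[(K2)] If $L(\alpha,y)$ is nonempty, must it contain a rational number?
\item[(K3)] If $L(\alpha,y)$ contains an irrational number, must it be uncountable?
\end{enumerate}
They make equally good sense for every rational $\alpha$.

We show that both groups of problems depend on the parity of the denominator of $\alpha$. Our first main result, Theorem \ref{thm:main}, classifies all directions:
\[
\sup_y\dim_H L(\alpha,y)\quad
\begin{cases}
=\frac12 & \text{if $\alpha$ is an integer},\\
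\in(0,\frac12) & \text{if $\alpha$ is any other rational with odd denominator},\\
=0 & \text{in all remaining cases}.
\end{cases}
\]
The second, Theorem \ref{thm:even}, settles (K1)--(K3) for every slope with even denominator. The answers are ``none'', ``no'' and ``no'', and almost every rational $y$ in the range is a counterexample to both (K2) and (K3). For instance, the equation $T(x)=x/2$ has exactly one positive solution, and that solution is irrational. For Knuth's original case $\alpha=0$ we obtain only a partial answer, which points the other way: by Theorem \ref{thm:knuth}, the answer to (K3) is ``yes'' whenever the irrational number has entropy less than $\frac15$. Without this restriction (K3) remains open for $\alpha=0$, and so does (K2).

The classification is reminiscent of Kenyon's theorem \cite{Kenyon} on projections of the one-dimensional Sierpi\'nski gasket, where rational directions are sorted by a congruence modulo $3$, and of Shmerkin's theorem \cite{Shmerkin} on slices of self-similar carpets in irrational directions. The graph of $T$ is not self-similar, however. Magnifying it changes the slope of the line by an unbounded amount, and this has to be controlled. For irrational slopes we rely on a theorem from \cite{Shmerkin}; all other arguments are elementary.

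Section \ref{sec:prelim} fixes notation. Section \ref{sec:set-equation} sets up the set equation and its inverse. Section \ref{sec:dimension} proves the classification, and Section \ref{sec:rational} deals with Knuth's questions. In Section \ref{sec:bases} the same method is used to extend the theorem of de Amo et al.\ to the Takagi--van der Waerden functions.

\section{Preliminaries}\label{sec:prelim}

We write $\lambda$ for Lebesgue measure and $|A|$ for the cardinality of a set $A$. Denominators are always taken in lowest terms. Put
\[
f_\alpha(x):=T(x)+\alpha x,\qquad J_\alpha:=f_\alpha([0,1]).
\]
Recall that $0\le T\le\frac23$ and $T(1-x)=T(x)$. The sum of the first $n$ terms of the series for $T$ has Lipschitz constant $n$, and the remainder is $2^{-n}T(2^nx)$. Hence
\begin{equation}
|T(x)-T(x')|\le n|x-x'|+\tfrac23\,2^{-n},\qquad n=0,1,2,\dots.
\label{eq:modulus}
\end{equation}

A \emph{word} is a finite string $w=\eps_1\dots\eps_n$ of binary digits. We write $\ell(w)=n$ for its length, and set
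\[
x_w:=0.\eps_1\dots\eps_n,\qquad I_w:=[x_w,x_w+2^{-n}],\qquad D(w):=\sum_{i=1}^n(-1)^{\eps_i}.
\]
The word is \emph{balanced} if $D(w)=0$. The number $2^nT(x_w)$ is an integer, and $T$ has the well-known self-affinity property (see \cite[Section 4]{Lagarias})
\begin{equation}
T(x_w+2^{-n}\xi)=T(x_w)+2^{-n}\big(T(\xi)+D(w)\xi\big),\qquad 0\le\xi\le1.
\label{eq:affine}
\end{equation}
In particular, the periodic point $z=0.\overline{w}$ satisfies
\begin{equation}
(2^n-1)T(z)=2^nT(x_w)+D(w)z.
\label{eq:periodic}
\end{equation}

\begin{definition}
A \emph{state} is a pair $s=(\beta,y)\in\RR^2$, with \emph{slope} $\beta$ and \emph{level} $y$. It is \emph{live} if $L(s)\neq\emptyset$.
\end{definition}

The symmetry of $T$ gives
\begin{equation}
L(-\beta,y-\beta)=1-L(\beta,y).
\label{eq:symmetry}
\end{equation}

\begin{lemma}\label{lem:live}
Let $(\beta,y)$ be live, and let $k\ge0$ be an integer.

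(i) If $|\beta|\ge k$, then $\min\{0,\beta\}\le y\le\max\{0,\beta\}+\frac23\,2^{-k}$.

(ii) If $|\beta|\ge k+1$, then $L(\beta,y)$ meets at most two intervals $I_w$ with $\ell(w)=k$.
\end{lemma}

\begin{proof}
For (i) we may assume $\beta\le0$, by \eqref{eq:symmetry}. The claim then follows from $0\le T(x)\le kx+\frac23 2^{-k}$. For (ii), if $x,x'\in L(\beta,y)$, then $|\beta||x-x'|\le k|x-x'|+\frac23 2^{-k}$ by \eqref{eq:modulus}. So $\diam L(\beta,y)<2^{-k}$.
\end{proof}

\section{The set equation and its inverse}\label{sec:set-equation}

For a word $w$ of length $n$, define a bijection of the set of states by
\begin{equation}
F_w(\beta,y):=\big(\beta+D(w),\ 2^n(y-f_\beta(x_w))\big).
\label{eq:Fw}
\end{equation}
By \eqref{eq:affine} we have $F_{uv}=F_v\circ F_u$, together with the set equation
\begin{equation}
L(s)\cap I_w=x_w+2^{-n}L(F_ws).
\label{eq:set-equation}
\end{equation}
The two generating maps and their inverses are
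\begin{align*}
F_0(\beta,y)&=(\beta+1,\,2y), & F_0^{-1}(\beta,y)&=\big(\beta-1,\,\tfrac12y\big),\\
F_1(\beta,y)&=(\beta-1,\,2y-\beta-1), & F_1^{-1}(\beta,y)&=\big(\beta+1,\,\tfrac12(y+\beta)+1\big).
\end{align*}
Read forwards, a recursion of this kind underlies both Knuth's algorithm for solving $T(x)=y$ and the set equations of \cite{A-finite}. It produces large slices in the following way.

\begin{lemma}\label{lem:loops}
Let $v\ne v'$ be words of the same length $n$, and suppose the state $F_us$ is fixed by both $F_v$ and $F_{v'}$. Then $L(s)$ contains every number $0.uv_1v_2\dots$ with $v_i\in\{v,v'\}$. In particular, $\dim_HL(s)\ge1/n$.
\end{lemma}

\begin{proof}
Write $F_us=(\beta,y)$. For $w=v_1\dots v_k$, \eqref{eq:Fw} gives $y-f_\beta(x_w)=2^{-kn}y$. Letting $k\to\infty$ shows that $0.v_1v_2\ldots\in L(F_us)$. Now apply \eqref{eq:set-equation}.
\end{proof}

Next we read the recursion backwards. Let $\alpha$ be rational with denominator $q$. For odd $Q\in\NN$, put
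\[
\Lambda_Q:=(\alpha+\ZZ)\times\frac{1}{qQ}\ZZ.
\]
Both $F_0$ and $F_1$ map $\Lambda_Q$ into itself. A \emph{predecessor} of $s\in\Lambda_Q$ is a state $F_\eps^{-1}s$, $\eps\in\{0,1\}$, that lies in $\Lambda_Q$.

\begin{lemma}\label{lem:parity}
Let $s=(\beta,y)\in\Lambda_Q$. If $q\beta$ is odd, then $s$ has exactly one predecessor. If $q\beta$ is even, then $s$ has two predecessors when $qQy$ is even, and none otherwise.
\end{lemma}

\begin{proof}
We have $F_0^{-1}s\in\Lambda_Q$ if and only if $qQy$ is even, and $F_1^{-1}s\in\Lambda_Q$ if and only if $qQy+qQ\beta$ is even.
\end{proof}

If $q$ is odd, the parity of $q\beta$ changes at each step. If $q$ is even, $q\beta$ is always odd, so every state in $\Lambda_Q$ has a unique past. That is, for $q$ even and $s,s'\in\Lambda_Q$,
\begin{equation}
F_us=F_{u'}s',\ \ \ell(u)\le\ell(u')\quad\Longrightarrow\quad u'=u''u\ \text{ with }\ F_{u''}s'=s.
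\label{eq:unique-past}
\end{equation}

\section{Slices of positive dimension}\label{sec:dimension}

\begin{theorem}\label{thm:main}
Let $\alpha\in\RR$.

(i) If $\alpha$ is irrational, or rational with even denominator, then every nonempty slice $L(\alpha,y)$ has box dimension $0$.

(ii) If $\alpha\notin\ZZ$ is rational with odd denominator, then there are constants $0<c_1\le c_2<\frac12$ such that $\overline{\dim}_BL(\alpha,y)\le c_2$ for all $y$, and $\dim_HL(\alpha,y)\ge c_1$ for a set of rational $y$ that is dense in $J_\alpha$.

(iii) If $\alpha\in\ZZ$, the same holds with $c_1=c_2=\frac12$.
\end{theorem}

The sharp bound in (iii) is known \cite{deAmo,A-dim}; we obtain a short new proof along the way. The theorem is proved at the end of this section.

Let $N_n(s)$ be the number of words $w$ of length $n$ such that $F_ws$ is live. By \eqref{eq:set-equation}, this is the number of intervals $I_w$ of length $2^{-n}$ that meet $L(s)$. Put
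\[
M_n:=\max\{N_n(\beta,y):\beta\in\alpha+\ZZ,\ y\in\RR\}.
\]
If $F_{uv}s$ is live, then so is $F_us$. Hence $M_{m+n}\le M_mM_n$, and
\begin{equation}
\overline{\dim}_BL(\alpha,y)\le\gamma(\alpha):=\lim_{n\to\infty}\frac{\log_2M_n}{n}=\inf_{n}\frac{\log_2M_n}{n}.
\label{eq:gamma}
\end{equation}
By Lemma \ref{lem:live}(ii), $N_n(\beta,y)\le2$ when $|\beta|\ge n+1$. So only slopes $|\beta|<n+1$ matter in estimating $M_n$.

\subsection{Upper bounds for rational slopes}

\begin{proposition}\label{prop:rational}
Let $\alpha$ have denominator $q$. Then $\gamma(\alpha)=0$ if $q$ is even, $\gamma(\alpha)\le\frac12$ if $q=1$, and $\gamma(\alpha)<\frac12$ if $q>1$ is odd.
\end{proposition}

The strict inequality requires a closer look at pairs of backward steps. Let $\OO$ be the ring of rationals with odd denominator; congruences modulo $4$ are understood in $\OO$. A state $[a,b]:=(2a,2b)$ is called \emph{even} if $a,b\in\OO$. One computes
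\begin{equation}
\begin{aligned}
F_{00}^{-1}[a,b]&=\big[a-1,\tfrac14b\big], & F_{01}^{-1}[a,b]&=\big[a,\tfrac14(a+b+1)\big],\\
F_{10}^{-1}[a,b]&=\big[a,\tfrac14(2a+b+1)\big],\quad & F_{11}^{-1}[a,b]&=\big[a+1,\tfrac14(3a+b+4)\big].
\end{aligned}
\label{eq:parents}
\end{equation}
The even states among these four are the \emph{parents} of the even state $[a,b]$. For an even state $s$, let $A_k(s)$ be the number of words $w$ of length $2k$ such that $F_w^{-1}s$ is even. Words of length two map even states to even states, so $A_k(s)$ counts the ways of passing to a parent $k$ times in succession.

\begin{lemma}\label{lem:loss}
Let $s=[a,b]$ be even and $k\ge1$. Then $A_k(s)\le2^k$. If $a\notin4^k\OO$, then $A_{k+2}(s)\le\frac78\,2^{k+2}$.
\end{lemma}

\begin{proof}
The table lists the residue of $b$ modulo $4$ for which each word yields a parent.
\[
\begin{array}{c|cccc}
 & 00&01&10&11\\ \hline
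a\equiv0&0&3&3&0\\
a\equiv1&0&2&1&1\\
a\equiv2&0&1&3&2\\
a\equiv3&0&0&1&3
\end{array}
\]
So there are never more than two parents, and $A_k(s)\le2^k$. Call $s$ \emph{regular} if $a\equiv0$ and $b\equiv3$; its parents then come from the words $01$ and $10$.

We claim that $A_3(s)\le6$ when $s$ is not regular. If $a\equiv2$, then $A_1(s)\le1$. If $a$ is odd and $s$ has two parents, one of them has first entry $\equiv2$; so $A_2(s)\le3$ for odd $a$. If $a\equiv0$ and $s$ is not regular, all parents have odd first entry, so $A_3(s)\le6$. This proves the claim.

Consider the random walk started at $s$ that takes each word leading to a parent with probability $\frac12$, and dies with the remaining probability. It survives $j$ steps with probability $2^{-j}A_j(s)$. If its positions at times $0,\dots,k-1$ are all regular, then at time $k$ it is at an even state $F_w^{-1}s$ with $w\in\{01,10\}^k$, and each such $w$ has probability at most $2^{-k}$. But for $v\in\{01,10\}^{k-1}$, the second entries of $F_{v01}^{-1}s$ and $F_{v10}^{-1}s$ differ by $a/4^k\notin\OO$, by \eqref{eq:parents}. So at most half of these words $w$ can occur. Thus, with probability at least $\frac12$, the walk reaches a non-regular state by time $k-1$. It then dies within three more steps with conditional probability at least $\frac14$.
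\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rational}]
For $s\in\Lambda_1$, count the words $w$ of length $n$ with $F_w^{-1}s\in\Lambda_1$. Let $P_n$ be the largest such count over all $s$ whose slope has absolute value at most $2n+1$. We first show that
\begin{equation}
M_n\le3q(n+1)^2P_n.
\label{eq:MP}
\end{equation}
Let $\beta\in\alpha+\ZZ$ with $|\beta|<n+1$, and let $y\in\RR$. For $\ell(w)=n$ we have
\[
F_w(\beta,y)=F_w(\beta,0)+(0,2^ny).
\]
The state $F_w(\beta,0)\in\Lambda_1$ has one of $n+1$ slopes. If $F_w(\beta,y)$ is live, then for each of these slopes Lemma \ref{lem:live}(i) confines the level of $F_w(\beta,0)$ to an interval of length $2n+2$. So $F_w(\beta,0)$ takes at most $3q(n+1)^2$ values, each for at most $P_n$ words. This proves \eqref{eq:MP}.

By Lemma \ref{lem:parity}, $P_n=1$ if $q$ is even, and $P_n\le2^{\lceil n/2\rceil}$ if $q$ is odd. The first two assertions follow.

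Now let $q>1$ be odd and $n$ large. Put $j:=\lfloor n/2\rfloor-1$, and let $k$ be the least integer with $4^k>2qn$. A word counted in $P_n$ corresponds to a chain of predecessors $s=s_0,s_1,\dots,s_n$. Choose $i\in\{0,1\}$ so that the slope of $s_i$ lies in $2\OO$. By Lemma \ref{lem:parity}, $s_i$ is determined by $s$, and the states $s_i$ and $s_{i+2j}$ are even because they have predecessors. At most three steps remain after $s_{i+2j}$, so the number of chains is at most $8A_j(s_i)$.

Every even state $[a,b]$ within $j$ generations of $s_i$ satisfies $qa\in\ZZ$ and $|a|\le2n$. Moreover $a\ne0$, since $\alpha\notin\ZZ$. Hence $a\notin4^k\OO$, and repeated use of Lemma \ref{lem:loss} gives
\[
P_n\le8\cdot2^{j}\left(\tfrac78\right)^{\lfloor j/(k+2)\rfloor}.
\]
As $k=O(\log n)$, \eqref{eq:MP} shows that $M_n<2^{n/2}$ for some $n$. Since $\gamma(\alpha)$ is the infimum in \eqref{eq:gamma}, we get $\gamma(\alpha)<\frac12$.
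\end{proof}

\subsection{Cantor sets for odd denominators}

\begin{proposition}\label{prop:overlap}
Let $\alpha$ have odd denominator $q$. Then there are $\beta\in\alpha+\ZZ$ and distinct words $U,V$ of equal length such that $F_U(\beta,y)=F_V(\beta,y)$ for all $y$.
\end{proposition}

\begin{proof}
For $h\in\NN$, put $u:=10^{h+1}$ and $v:=01^{h+1}$, where exponents denote repetition. With $t:=2y-\beta-1$, we have
\[
F_u(\beta,y)=(\beta+h,\ 2^{h+1}t),\qquad F_v(\beta,y)=(\beta-h,\ 2^{h+1}t+\beta-h).
\]
We look for words of the form $U=uwv$ and $V=vwu$. Write $\beta=h-\theta$ and $n=\ell(w)$. The states $F_{uw}(\beta,y)$ and $F_{vw}(\beta,y)$ have slopes $2h-\theta+D(w)$ and $-\theta+D(w)$. By \eqref{eq:Fw}, the level of the second minus that of the first is $2^n(2hx_w-\theta)$. It follows that $F_V(\beta,y)-F_U(\beta,y)=(0,\Delta(w))$, where
\begin{equation}
\Delta(w):=2^{n+h+2}(2hx_w-\theta)+2^{h+2}h+\theta-h-D(w).
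\label{eq:defect}
\end{equation}
We must make $\Delta(w)$ vanish, with $\theta\equiv-\alpha\pmod1$.

Choose $r\ge3$ with $q\mid2^r-1$. Put
\[
\pi:=0^{r-1}1,\qquad z:=0.\overline{\pi}=\frac1{2^r-1},\qquad d:=D(\pi)=r-2\ge1.
\]
Since $2^r-1$ is odd, we can choose $h\in\NN$ so that $\theta:=2hz\equiv-\alpha\pmod1$. From $2^r(x_{\pi w}-z)=x_w-z$ we then get
\[
\Delta(\pi w)=\Delta(w)-d.
\]
It is therefore enough to find $w$ such that $\Delta(w)$ is a positive multiple of $d$.

Take $n$ large, with $n+h+2$ divisible by $2r$. Then $(2^{n+h+2}-1)\theta$ and $h+D(w)$ are even integers, so $\Delta(w)$ is an even integer for every $w$ of length $n$. If $w$ begins with $1$, then $x_w-z\ge\frac12-\frac17$, so $\Delta(w)>0$ because $n$ is large.

Start from $w=10^{n-1}$. For $0\le i\le n-2$, changing the digit in position $n-i$ from $0$ to $1$ increases $\frac12\Delta(w)$ by
\[
a_i:=2^{h+2+i}h+1.
\]
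Some residue $c$ modulo $d$ is taken by infinitely many $a_i$. Since $a_{i+1}=2a_i-1$, so is $c':=2c-1$. For large $n$ we can thus find $2d$ distinct indices $i\le n-2$, of which $d$ have $a_i\equiv c$ and the other $d$ have $a_i\equiv c'$. As $2c-c'=1$, every residue modulo $d$ has the form $jc+j'c'$ with $0\le j,j'<d$. Changing a suitable set of these digits makes $\Delta(w)$ divisible by $d$.
\end{proof}

\begin{example}
For $h=1$ and $w=0$, \eqref{eq:defect} reads $\Delta(w)=6-15\theta$, which vanishes when $\beta=\frac35$. Appending a $1$ to $U$ and $V$, we find that
\[
T(x)+\tfrac35x=\tfrac{233}{255}
\]
whenever the binary expansion of $x$ is made of the blocks $10000111$ and $01101001$.
\end{example}

\subsection{Irrational slopes}

\begin{proposition}\label{prop:irrational}
If $\alpha$ is irrational, then $\gamma(\alpha)=0$.
\end{proposition}

We use the following case of a theorem of Shmerkin \cite[Theorem 6.2 and Lemma 1.7]{Shmerkin}.

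\begin{theorem}[Shmerkin]\label{thm:shmerkin}
Let $B\ge2$ be an integer, let $(t_a)_{a\in\mathcal A}$ be a finite family of real numbers, and let $(p_a)_{a\in\mathcal A}$ be a probability vector with $\max_ap_a\le1/B$. Suppose there is $\delta>0$ such that, for infinitely many $k$, the sums $\sum_{i=1}^kB^{-i}t_{a_i}$ belonging to distinct sequences in $\mathcal A^k$ differ by at least $\delta^k$. Let $\mu$ be the distribution of $\sum_{i\ge1}B^{-i}t_{a_i}$, where the $a_i$ are independent with law $(p_a)$. Then for each $\eps\in(0,1)$ there is $C$ such that $\mu(I)\le C\diam(I)^{1-\eps}$ for all intervals $I$.
\end{theorem}

\begin{proof}[Proof of Proposition \ref{prop:irrational}]
We may assume $0<\alpha<1$. Fix $\eps\in(0,1)$ and $m\in\NN$, and put $B:=2^m$.

\medskip\noindent\emph{Step 1: an auxiliary measure.}
Let $\mathcal A:=\{0,\dots,B-1\}^2$ and $t_{(\xi,\eta)}:=\eta+\alpha\xi$. Let $G$ be the set of $(\xi,\eta)\in\mathcal A$ such that
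\[
\eta\equiv BT(\xi/B)+d\xi+e\pmod B
\]
for some integers $d,e$ with $|d|\le m+1$ and $|e|\le2m+1$. Then $B\le|G|\le K_mB$, where $K_m:=(2m+3)(4m+3)$. Let $(p_a)$ be the average of the uniform distributions on $G$ and on $\mathcal A$. Thus
\begin{equation}
\frac1{2B^2}\le p_a\le\frac1B\quad(a\in\mathcal A),\qquad p_a\ge\frac1{2K_mB}\quad(a\in G).
\label{eq:weights}
\end{equation}
The separation hypothesis holds, as it does for irrational projections of the gasket (compare \cite{Hochman}). Indeed, two distinct sequences in $\mathcal A^k$ give sums that differ by $B^{-k}(b'+b\alpha)$, where $b,b'$ are integers, not both zero, and $|b|<B^k$. If $q_i$ is the denominator of a convergent of $\alpha$, then $\dist(b\alpha,\ZZ)\ge1/(2q_i)$ for $0<|b|<q_i$. So whenever $k\geq 1$ and $B^k\le q_i<B^{k+1}$ for some $i$, the sums differ by at least $\frac12B^{-2k-1}\ge B^{-4k}$. Hence Theorem \ref{thm:shmerkin} applies.

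\medskip
Now let $n=km$, and fix a state $(\beta,y)$ with $\beta=\alpha+d_0$, $d_0\in\ZZ$ and $|\beta|<n+1$. Cut each word $w$ counted by $N_n(\beta,y)$ into blocks $w_1,\dots,w_k$ of length $m$, and put $d_i:=d_0+D(w_1\dots w_i)$. Call the $i$-th block \emph{steep} if $|\alpha+d_{i-1}|\ge m+1$.

\medskip\noindent\emph{Step 2: words with at least $\eps k$ steep blocks.}
Given the preceding blocks, there are at most $2$ choices for a steep block, by Lemma \ref{lem:live}(ii), and at most $M_m$ for any other block. Summing over the possible sets of steep positions, we find at most $4^kM_m^{(1-\eps)k}$ such words.

\medskip\noindent\emph{Step 3: words with fewer than $\eps k$ steep blocks.}
Put $\xi_i:=Bx_{w_i}$ and $Y_i:=f_{d_i}(0.w_{i+1}\dots w_k)$, with $Y_k=0$. By \eqref{eq:affine},
\[
BY_{i-1}=BT(\xi_i/B)+d_{i-1}\xi_i+Y_i,
\]
and the first two terms on the right are integers. So the fractional part of $Y_0$ is $\sum_{i=1}^k\eta_iB^{-i}$, with base $B$ digits
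\[
\eta_i\equiv BT(\xi_i/B)+d_{i-1}\xi_i+\lfloor Y_i\rfloor\pmod B.
\]
If the $i$-th block is not steep, then $|d_{i-1}|\le m+1$ and $|\lfloor Y_i\rfloor|\le|d_i|\le2m+1$, so $(\xi_i,\eta_i)\in G$.

Let $\Omega_w$ be the event that $a_i=(\xi_i,\eta_i)$ for $i=1,\dots,k$. Different words give disjoint events, and by \eqref{eq:weights} each has probability at least $(2K_m)^{-k}2^{-(1+\eps)n}$. On the other hand,
\[
\sum_{i=1}^kB^{-i}(\eta_i+\alpha\xi_i)\equiv f_\beta(x_w)\pmod1,
\]
and $|f_\beta(x_w)-y|\le(2n+2)2^{-n}$ because $F_w(\beta,y)$ is live. So on $\Omega_w$ the full random series, which takes values in $[0,2]$, lies within $(2n+4)2^{-n}$ of $y+\ZZ$. By Theorem \ref{thm:shmerkin}, this has probability at most $C'n2^{-(1-\eps)n}$, where $C'$ depends only on $\alpha$, $m$ and $\eps$. The number of words in question is therefore at most $C'n(2K_m)^k2^{2\eps n}$.

\medskip
Adding the two counts and letting $k\to\infty$ gives
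\[
\gamma(\alpha)\le\max\left\{\frac2m+(1-\eps)\frac{\log_2M_m}{m},\ \ 2\eps+\frac{\log_2(2K_m)}{m}\right\}.
\]
Letting $m\to\infty$, we get $\gamma(\alpha)\le\max\{(1-\eps)\gamma(\alpha),2\eps\}$. Thus $\gamma(\alpha)\le2\eps$, and $\eps$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The upper bounds follow from \eqref{eq:gamma} and Propositions \ref{prop:rational} and \ref{prop:irrational}. For the lower bound in (ii), take $\beta,U,V$ from Proposition \ref{prop:overlap}, and append a common suffix to make $U$ and $V$ balanced. By \eqref{eq:Fw}, $F_U$ and $F_V$ then have a common fixed state $(\beta,y^*)$ with $y^*$ rational. In case (iii) take instead $U=01$, $V=10$ and $(\beta,y^*)=(0,\frac23)$.

For any word $u$ with $\alpha+D(u)=\beta$, we have $F_u^{-1}(\beta,y^*)=(\alpha,y)$ with $y$ rational. By Lemma \ref{lem:loops}, $L(\alpha,y)$ meets $I_u$ and has Hausdorff dimension at least $1/\ell(U)$. Every word is a prefix of some such $u$, so these levels $y$ are dense in $J_\alpha$.
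\end{proof}

\section{Rational lines and Knuth's questions}\label{sec:rational}

Throughout this section $\alpha$ is rational with denominator $q$. For irrational $x\in[0,1]$, let $p(n)$ be the number of distinct blocks of length $n$ in the binary expansion of $x$. The \emph{entropy} of $x$ is
\[
\ent(x):=\lim_{n\to\infty}\frac{\log_2p(n)}{n}\in[0,1].
\]
It vanishes, for example, when the expansion is automatic or Sturmian.

\begin{theorem}\label{thm:knuth}
Let $s=(\alpha,y)$ with $\alpha$ and $y$ rational. The following are equivalent:

(a) $L(s)$ is uncountable;

(b) $\dim_HL(s)>0$;

(c) $L(s)$ contains an irrational number $x$ with $\ent(x)<\frac15$;

(d) some state $F_us$ is fixed by $F_v$ and $F_{v'}$ for two distinct words $v,v'$ of equal length.
\end{theorem}

\begin{theorem}\label{thm:even}
Let $q$ be even.

(i) For every rational $y$, the slice $L(\alpha,y)$ is at most countable. If it contains no rational number, it is finite.

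(ii) The number of rationals $y$ with denominator at most $X$ for which $L(\alpha,y)$ contains a rational number is $o(X^2)$ as $X\to\infty$.
\end{theorem}

The number of all rationals in $J_\alpha$ with denominator at most $X$ is of order $X^2$. So when $q$ is even, a proportion of them tending to one gives a slice that is finite, nonempty and entirely irrational. Note also that, by Theorems \ref{thm:main} and \ref{thm:even}, the set of rationals asked for in (K1) is dense in $J_\alpha$ for odd $q$ and empty for even $q$.

The main point of Theorem \ref{thm:knuth} is that (c) implies (a). For $\alpha=0$, the equivalence of (a), (b) and (d) is close to known facts about local level sets; see \cite[Theorem 7]{A-corr} and \cite[Theorem 3.3]{LagMad}.

\subsection{Escaping solutions}

Let $x=0.\eps_1\eps_2\ldots\in L(s)$; if $x$ has two expansions, fix either one. The \emph{path} of $x$ is the sequence of states
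\[
s_n=(\beta_n,y_n):=F_{\eps_1\dots\eps_n}s,\qquad n\geq 0.
\]
The point $x_n:=0.\eps_{n+1}\eps_{n+2}\dots$ lies in $L(s_n)$. We say that $x$ \emph{escapes} if $|\beta_n|\to\infty$, and that a state $s'$ \emph{splits} if $F_0s'$ and $F_1s'$ are both live.

\begin{lemma}\label{lem:split}
Let $s=(\beta,y)$ with $\beta,y\in\frac1H\ZZ$, where $H\in\NN$. Let $k\in\NN$ satisfy $2^{k+1}\ge H$.

(i) If $|\beta|\ge k$ and $s$ splits, then $2y=\beta+1$.

(ii) If $x\in L(s)$ is irrational and escapes, then $L(s_n)=\{x_n\}$ for all large $n$. In particular, there are only countably many such $x$.
\end{lemma}

\begin{proof}
(i) The number $t:=2y-\beta-1$ is unchanged by the symmetry \eqref{eq:symmetry}, so assume $\beta\ge k$. The states $F_1s=(\beta-1,t)$ and $F_0s=(\beta+1,\beta+1+t)$ are live. By Lemma \ref{lem:live}(i), $0\le t\le\frac23 2^{-k-1}<1/H$. Hence $t=0$.

(ii) By symmetry, assume $\beta_n\ge\max\{k,2\}$ for all $n\ge n_0$. All states of the path have coordinates in $\frac1H\ZZ$. If $s_n$ splits for some $n\ge n_0$, then by (i), $s_{n+1}$ has the form $(\beta',0)$ or $(\beta',\beta')$. The first form forces $x_{n+1}=0$, which is impossible. For $\beta'\ge2$, the only live successor of $(\beta',\beta')$ is $(\beta'-1,\beta'-1)$. So the second form forces the slope to fall below $2$, which is also impossible. Thus no $s_n$ with $n\ge n_0$ splits, and $L(s_n)=\{x_n\}$. It follows that $x$ is determined by finitely many of its digits.
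\end{proof}

\begin{proposition}\label{prop:entropy}
Let $\alpha$ and $y$ be rational. If $x\in L(\alpha,y)$ is irrational and escapes, then $\ent(x)\ge\frac15$.
\end{proposition}

\begin{proof}
Let $\alpha,y\in\frac1H\ZZ$. By symmetry, assume $\beta_n\to+\infty$. Let $N$ be a large integer, and put $\mathcal N:=\{n:N\le\beta_n<2N\}$. By Lemma \ref{lem:split}, $L(s_n)=\{x_n\}$ for all $n\in\mathcal N$. Let $l$ and $l'$ be the least integers with
\[
2^l>12H^2N^3,\qquad 2^{l'}>3H^2N^2,
\]
and write $w_n:=\eps_{n+1}\dots\eps_{n+l}$.

There are $N$ slopes in $(\alpha+\ZZ)\cap[N,2N)$. Call such a slope $\beta$ \emph{recognizable} if there is $n\in\mathcal N$ such that every $m\in\mathcal N$ with $w_m=w_n$ has $\beta_m=\beta$. At most $p(l)$ slopes are recognizable. Hence there is a run of
\begin{equation}
R\ge\frac{N}{p(l)+1}-1
\label{eq:run}
\end{equation}
consecutive slopes that are not. We will show that
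\begin{equation}
R<4p(l')+l.
\label{eq:run-bound}
\end{equation}
Since $l=3\log_2N+O(1)$ and $l'=2\log_2N+O(1)$, \eqref{eq:run} and \eqref{eq:run-bound} give $N\le N^{5\ent(x)+o(1)}$, which proves the proposition.

Suppose \eqref{eq:run-bound} fails. The path crosses the run in unit steps, so there are $R$ consecutive times $n=n_0,\dots,n_0+R-1$ at which $\beta_n$ belongs to the run. For each of them, choose $m\in\mathcal N$ with $w_m=w_n$ and $\beta_m\ne\beta_n$, and put
\[
r_n:=\frac{y_n-y_m}{\beta_n-\beta_m}.
\]
This is a rational with denominator at most $HN$. By \eqref{eq:Fw},
\[
y_{n+l}-y_{m+l}=2^l(\beta_n-\beta_m)(r_n-x_{w_n}),
\]
and both levels on the left lie in $[0,3N]$ by Lemma \ref{lem:live}(i). Hence
\begin{equation}
|r_n-x_n|\le4N2^{-l}<\tfrac13(HN)^{-2}.
\label{eq:approx}
\end{equation}
Distinct rationals with denominators at most $HN$ differ by at least $(HN)^{-2}$. So for the times under consideration, $r_{n+1}=2r_n-\eps_{n+1}$; and $r_n=r_{n'}$ whenever $x_n$ and $x_{n'}$ have the same first $l'$ digits.

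By the pigeonhole principle, $r_n=r_{n+P}$ for some $n_0\le n<n+P\le n_0+p(l')$. Then $r_n$ equals $z:=0.\overline{\eps_{n+1}\dots\eps_{n+P}}$. So $r_n$ and all later $r_i$ have odd denominators, and are at distance at least $1/(2HN)$ from $\frac12$. By \eqref{eq:approx}, such an $r_i$ determines $\eps_{i+1}$, and hence $r_{i+1}$. The digits $\eps_{n+1},\dots,\eps_{n_0+R}$ are therefore periodic with period $P$. Thus $|x_n-z|\le2^{-j}$ with $j:=3p(l')+l$, and \eqref{eq:modulus} gives, for large $N$,
\[
|f_{\beta_n}(z)-y_n|\le(2N+j+1)2^{-j}<H^{-1}4^{-p(l')}\le H^{-1}4^{-P}.
\]
By \eqref{eq:periodic}, the left side is an integer multiple of $H^{-1}(2^P-1)^{-2}$, so it vanishes. Then the rational number $z$ lies in $L(s_n)=\{x_n\}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:knuth}]
By Lemma \ref{lem:loops}, (d) implies (b), which implies (a). It also implies (c): arrange the blocks $v$ and $v'$ according to a Sturmian sequence.

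Conversely, assume (a) or (c). By Lemma \ref{lem:split}(ii) or Proposition \ref{prop:entropy}, respectively, $L(s)$ contains an irrational $x$ that does not escape. There are only finitely many live states $F_ws$ with slope in a given bounded set, so the path of $x$ visits some state $F_us$ infinitely often. As $x$ is irrational, the words read between consecutive visits are not all equal. Let $w\ne w'$ be two of them. Neither is a prefix of the other, so (d) holds with $v=ww'$ and $v'=w'w$.
\end{proof}

\subsection{Slopes with even denominator}

Two lemmas are needed for Theorem \ref{thm:even}. The first restricts the periods of escaping rational solutions.

\begin{lemma}\label{lem:periods}
Let $Q$ be odd with no square divisor larger than $K^2$. Let $z=0.\overline\pi$, where $\pi$ is the shortest period, and suppose that $d:=D(\pi)\ne0$ and that $z\in L(s)$ for some $s\in\Lambda_Q$. Then the denominator $m$ of $z$ satisfies
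\[
\frac{m}{\gcd(m,qd)}\le K\qquad\text{and}\qquad m<2^{4K^2q^2+1}.
\]
\end{lemma}

\begin{proof}
Let $s=(\beta,y)$, $P:=\ell(\pi)$ and $M:=2^P-1$, so that $m\mid M$. By \eqref{eq:periodic}, $Mqy\equiv qdz\pmod1$. So $Mqy$ has denominator $g:=m/\gcd(m,qd)$. Since $g\mid M$ and $qy\in\frac1Q\ZZ$, comparing the exponents of each prime factor of $g$ shows that $g^2\mid Q$. Hence $g\le K$, and $m\le Kq|d|$.

Assume $m>1$, and let $2^l\le m<2^{l+1}$. The fractional parts of $z,2z,\dots,2^{P-1}z$ are distinct multiples of $1/m$, so each word of length $l$ begins the expansion of at most two of them. The values of $D$ on these $P$ initial words add up to $ld$. By the Cauchy--Schwarz inequality,
\[
l|d|\le2\sum_{\ell(w)=l}|D(w)|\le2\cdot2^l\sqrt l\le2m\sqrt l.
\]
Together with $m\le Kq|d|$, this gives $l\le4K^2q^2$.
\end{proof}

Let $\BB_k$ be the set of balanced words with exactly $k$ nonempty balanced prefixes; these index the humps of generation $k$ in \cite{A-finite}. Since simple random walk is recurrent, the intervals $I_w$, $w\in\BB_k$, partition $[0,1]$ up to a null set. For balanced $w$, put $g_w(y):=f_\alpha(x_w)+2^{-\ell(w)}y$, so that $f_\alpha(I_w)=g_w(J_\alpha)$. Define
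\[
E_k:=\bigcup_{w\in\BB_k}g_w(J_\alpha).
\]
For $\alpha=0$ the next lemma is essentially due to Buczolich \cite{Buczolich}. The first half of its proof is a standard argument for self-similar sets of similarity dimension one.

\begin{lemma}\label{lem:null}
We have $\lambda(E_k)\to0$ as $k\to\infty$.
\end{lemma}

\begin{proof}
The sets $E_k$ decrease to a set $E$. Suppose $\lambda(E)>0$. We have $E_{k+1}=\bigcup_{w\in\BB_1}g_w(E_k)$, and by the Borel--Cantelli lemma almost every point lies in only finitely many of the intervals $g_w(J_\alpha)$, $w\in\BB_1$. Hence $E=\bigcup_{w\in\BB_1}g_w(E)$ up to a null set. The measures of the sets $g_w(E)$ add up to $\lambda(E)$, so these sets are essentially disjoint. Normalized Lebesgue measure on $E$ therefore solves
\[
\nu=\sum_{w\in\BB_1}2^{-\ell(w)}\,\nu\circ g_w^{-1}.
\]
By \eqref{eq:affine}, so does the image $\mu$ of Lebesgue measure on $[0,1]$ under $f_\alpha$. The maps $g_w$ contract uniformly, so only one probability measure on $J_\alpha$ solves this equation. Thus
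\begin{equation}
\mu(I)\le\diam(I)/\lambda(E)\qquad\text{for every interval $I$}.
\label{eq:bounded-density}
\end{equation}

Since $f_\alpha$ is continuous and not monotone, there is an open interval of values that it takes at least twice. The points $0.\overline w$ with $w$ balanced are dense. So we can find such a point $x=0.\overline w$, and a point $x'\ne x$, with $f_\alpha(x)=f_\alpha(x')=:y$. Put $\rho:=2^{-\ell(w)}\le\frac14$ and $\psi(\xi):=x_w+\rho\xi$. Then $\psi(x)=x$, and by \eqref{eq:affine},
\[
f_\alpha(\psi(\xi))-y=\rho\,(f_\alpha(\xi)-y).
\]
Let $U:=\{\xi\in[0,1]:|\xi-x'|<\frac12|x-x'|\}$. The sets $\psi^i(U)$, $i\ge0$, are disjoint. By \eqref{eq:modulus} with $n=j\ell(w)$, there is $c>0$ such that $U_j:=\{\xi\in U:|f_\alpha(\xi)-y|\le\rho^j\}$ has measure at least $c\rho^j/j$ for all $j\ge1$. Consequently,
\[
\mu\big([y-\rho^k,y+\rho^k]\big)\ge\sum_{j=1}^k\lambda\big(\psi^{k-j}(U_j)\big)\ge c\rho^k\sum_{j=1}^k\frac1j,
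\]
which contradicts \eqref{eq:bounded-density} for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:even}]
(i) Suppose $L(\alpha,y)$ is uncountable. By Theorem \ref{thm:knuth}(d) and \eqref{eq:Fw}, $F_v(\beta,0)=F_{v'}(\beta,0)$ for some $\beta\in\alpha+\ZZ$ and distinct words $v,v'$ of equal length. This contradicts \eqref{eq:unique-past}.

Now suppose $L(\alpha,y)$ contains no rational. Write the denominator of $y$ as $2^eQ$ with $Q$ odd. For each word $w$ of length $e$, the state $s:=F_w(\alpha,y)$ lies in $\Lambda_Q$, and it suffices to show that $L(s)$ is finite. No nonempty word $u$ satisfies $F_us=s$, since this would give $0.\overline u\in L(s)$. So by \eqref{eq:unique-past}, distinct words $u$ give distinct states $F_us$. The equation $2y'=\beta+1$ has no solution $(\beta,y')\in\Lambda_Q$, because $qQ(\beta+1)$ is odd. By Lemmas \ref{lem:split}(i) and \ref{lem:live}(i), only finitely many states in $\Lambda_Q$ split. Hence $F_us$ splits for only finitely many $u$, and $L(s)$ is finite.

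\medskip
(ii) Fix $K\in\NN$, and call a positive integer \emph{good} if it has no square divisor larger than $K^2$. For odd $Q$, let $S_Q$ be the set of $y\in\frac1{qQ}\ZZ$ such that $L(\alpha,y)$ contains a rational.

\medskip\noindent{\bf Claim.} $|S_Q|=o(Q)$ as $Q\to\infty$ through good odd integers.

\medskip
For each $y\in S_Q$ choose a rational point of $L(\alpha,y)$ and consider its path, which lies in $\Lambda_Q$. A \emph{return} is a time $i\ge1$ with $\beta_i=\alpha$. Fix $k,n\in\NN$, and distinguish three cases.

\emph{Case 1: there are fewer than $k$ returns.} Let $\pi$ be a shortest eventual period of the digits, and put $z:=0.\overline\pi$ and $d:=D(\pi)$. If $d$ were $0$, the path would be eventually periodic. By \eqref{eq:unique-past} it would then be purely periodic, with infinitely many returns. So $d\ne0$, and the path passes through all the states $(\beta+id,f_{\beta+id}(z))$, $i\ge0$, for some $\beta\in\alpha+\ZZ$, reading $\pi$ between consecutive ones. By Lemma \ref{lem:periods}, the number of possible pairs $(z,\ \beta\bmod d)$ is bounded by a constant $C=C(K,q)$. Two paths with the same pair have a common tail, so by \eqref{eq:unique-past} one is a tail of the other. If they start at different levels, they therefore have different numbers of returns. This case accounts for at most $Ck$ values of $y$.

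\emph{Case 2: the $k$-th return occurs by time $n$.} Then $y\in g_w(J_\alpha)$ for some $w\in\BB_k$ with $\ell(w)\le n$. There are at most $2^n$ such intervals, and their union lies in $E_k$. This case accounts for at most $qQ\lambda(E_k)+2^n$ values.

\emph{Case 3: the $k$-th return occurs after time $n$.} Let $(\alpha,y')$ be the state at that return, so that $y'\in J_\alpha$. It determines $y$: follow its unique past back to the $k$-th earlier state of slope $\alpha$. The last $n$ digits before the return form a word $u$ with fewer than $k$ nonempty balanced suffixes. The number of such words is $\delta_{n,k}2^n$, where $\delta_{n,k}\to0$ as $n\to\infty$ by recurrence. For a given $u$, the condition $F_u^{-1}(\alpha,y')\in\Lambda_Q$ confines the integer $qQy'$ to one residue class modulo $2^n$, by \eqref{eq:Fw}. This case accounts for at most $qQ\,\delta_{n,k}\diam(J_\alpha)+2^n$ values.

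Altogether,
\[
\limsup_{Q}\frac{|S_Q|}{qQ}\le\lambda(E_k)+\delta_{n,k}\diam(J_\alpha).
\]
Letting first $n\to\infty$ and then $k\to\infty$ proves the Claim, in view of Lemma \ref{lem:null}.

\medskip
Now let $b=2^eQ$ be good, with $Q$ odd; then $2^e\le2K^2$. If $L(\alpha,a/b)$ contains a rational, then so does $L(F_w(\alpha,a/b))$ for some $w$ of length $e$, and $F_w(\alpha,a/b)\in\Lambda_Q$. Applying the Claim to each of the finitely many slopes $\alpha+D(w)$, we see that this happens for only $o(b)$ integers $a$. So the good denominators $b\le X$ contribute $o(X^2)$ rationals. There are at most $\sum_{g>K}X/g^2\le X/K$ other denominators, and each contributes at most $X\diam(J_\alpha)+1$. Since $K$ is arbitrary, (ii) follows.
\end{proof}

\begin{example}\label{ex:half}
The equation $T(x)=x/2$ has exactly one solution in $(0,1]$, namely $x=0.86298\ldots$, and this number is irrational.

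To see this, work in $\Lambda_1$ with $s=(-\frac12,0)$. Let $Z$ consist of all states in $\Lambda_1$ of the form $(\beta,0)$ or $(\beta,\beta)$, together with $(\frac12,1)$ and $(-\frac12,\frac12)$. The predecessor of each state in $Z$ lies in $Z$. Since $L(F_0s)=L(\frac12,0)=\{0\}$, the path of a positive solution moves first to $F_1s=(-\frac32,-\frac12)\notin Z$, and so never comes back to $Z$. By Lemma \ref{lem:live}(i), $Z$ contains all live states of $\Lambda_1$ with slope $\pm\frac12$. By Lemma \ref{lem:split}(i) with $H=2$ and $k=1$, no state of $\Lambda_1$ with any other slope splits. So there is at most one positive solution, and there is one by the intermediate value theorem on $[\frac12,1]$.

Suppose it is rational, with shortest eventual period $\pi$. If $D(\pi)=0$, the path is purely periodic and comes back to $s\in Z$, which is impossible. Otherwise Lemma \ref{lem:periods} with $K=1$ shows that the odd denominator $m$ of $0.\overline\pi$ divides $D(\pi)$. For $m>1$ this contradicts $0<|D(\pi)|\le\ell(\pi)<m$. So $0.\overline\pi$ is $0$ or $1$, and again the path enters $Z$.
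\end{example}

\begin{remark}
For $\alpha=0$, both (K2) and (K3) would have affirmative answers if no irrational solution at a rational level could escape. We are able to exclude this only below entropy $\frac15$. Such solutions do exist for every even $q$, by Theorem \ref{thm:even}. So an argument that applies to all rational slopes alike, as that of Proposition \ref{prop:entropy} does, cannot settle the horizontal case.
\end{remark}

\section{Other bases}\label{sec:bases}

For an integer $r\ge2$, the Takagi--van der Waerden function is $W_r(x):=\sum_{n\ge0}r^{-n}\phi(r^nx)$. Allaart \cite{A-vdW} proved that almost all of its level sets are finite, and Baba \cite{Baba} showed that for even $r$ its set of maximum points has dimension $\frac12$. Counting backwards shows that no level set is larger, whatever the base.

\begin{theorem}\label{thm:bases}
For every $r\ge2$, each level set of $W_r$ in $[0,1]$ has upper box dimension at most $\frac12$. The level set at $y=r/(r^2-1)$ has Hausdorff dimension $\frac12$.
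\end{theorem}

\begin{proof}
By symmetry it suffices to work on $[0,\frac12]$. This interval is tiled by its images under the $r$ maps $\psi_j(\xi):=|j+\xi|/r$, where $j$ is an integer with $-r/2\le j<r/2$. On $[0,\frac12]$ we have $W_r(x)=x+W_r(rx)/r$, and $W_r$ is even with period $1$. So $x=\psi_j(\xi)$ solves $W_r(x)+\beta x=y$ if and only if
\[
W_r(\xi)+\beta'\xi=ry-j\beta',
\]
where $\beta'=\beta+1$ for $j\ge0$, and $\beta'=-(\beta+1)$ for $j<0$. Starting from $(0,y)$, a sequence $j_1,\dots,j_n$ thus leads to the pair $(\beta_n,r^ny-c_n)$, where the integers $\beta_i$ and $c_i$ satisfy
\[
\beta_0=c_0=0,\qquad \beta_i=\pm(\beta_{i-1}+1),\qquad c_i=rc_{i-1}+j_i\beta_i.
\]
If $\psi_{j_1}\circ\dots\circ\psi_{j_n}([0,\frac12])$ meets the level set, then $|\beta_n|\le n$ and $|r^ny-c_n|\le n+1$. This leaves $O(n^2)$ possibilities for $(\beta_n,c_n)$.

Given $(\beta_i,c_i)$, the congruence $j_i\beta_i\equiv c_i\pmod r$ allows at most $\gcd(\beta_i,r)$ values of $j_i$, and each of them determines $(\beta_{i-1},c_{i-1})$. Since $\beta_{i-1}$ and $\beta_i$ are coprime,
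\[
\gcd(\beta_{i-1},r)\gcd(\beta_i,r)\le r.
\]
So two consecutive backward steps can be made in at most $r$ ways. The level set is therefore covered by $O(n^2r^{n/2})$ intervals of length $\frac12r^{-n}$, which gives the upper bound.

Finally, for every $j$ the sequence $-1,j$ leads from $(0,y)$ to $(0,r^2y-r)$, and $y=r/(r^2-1)$ is fixed by this map. The level set at this height therefore contains the self-similar set generated by the $r$ maps $\psi_{-1}\circ\psi_j$. These have ratio $r^{-2}$ and non-overlapping images, so that set has dimension $\frac12$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A-finite} P. C. Allaart, On the distribution of the cardinalities of level sets of the Takagi function, arXiv:1107.0712; published as: The finite cardinalities of level sets of the Takagi function, \emph{J. Math. Anal. Appl.} {\bf 388} (2012), 1117--1129.

\bibitem{A-corr} P. C. Allaart, Correction and strengthening of ``How large are the level sets of the Takagi function?'', arXiv:1306.0167.

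\bibitem{A-dim} P. C. Allaart, Hausdorff dimension of level sets of generalized Takagi functions, arXiv:1301.4747.

\bibitem{A-vdW} P. C. Allaart, On the level sets of the Takagi--van der Waerden functions, \emph{J. Math. Anal. Appl.} {\bf 419} (2014), 1168--1180.

\bibitem{AK} P. C. Allaart and K. Kawamura, The Takagi function: a survey, \emph{Real Anal. Exchange} {\bf 37} (2011/12), 1--54; arXiv:1110.1691.

\bibitem{deAmo} E. de Amo, I. Bhouri, M. D\'iaz Carrillo and J. Fern\'andez-S\'anchez, The Hausdorff dimension of the level sets of Takagi's function, \emph{Nonlinear Anal.} {\bf 74} (2011), 5081--5087.

\bibitem{ABK} R. Anttila, B. B\'ar\'any and A. K\"aenm\"aki, Slices of the Takagi function, arXiv:2305.08181.

\bibitem{Baba} Y. Baba, On maxima of Takagi--van der Waerden functions, \emph{Proc. Amer. Math. Soc.} {\bf 91} (1984), 373--376.

\bibitem{Buczolich} Z. Buczolich, Irregular 1-sets on the graphs of continuous functions, \emph{Acta Math. Hungar.} {\bf 121} (2008), 371--393.

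\bibitem{Hochman} M. Hochman, On self-similar sets with overlaps and inverse theorems for entropy, \emph{Ann. of Math.} {\bf 180} (2014), 773--822.

\bibitem{Jiang} L. Jiang, Positive measure and level sets of the Takagi function, arXiv:2609.34377.

\bibitem{Kahane} J.-P. Kahane, Sur l'exemple, donn\'e par M. de Rham, d'une fonction continue sans d\'eriv\'ee, \emph{Enseignement Math.} {\bf 5} (1959), 53--57.

\bibitem{Kenyon} R. Kenyon, Projecting the one-dimensional Sierpinski gasket, \emph{Israel J. Math.} {\bf 97} (1997), 221--238.

\bibitem{Knuth} D. E. Knuth, \emph{The Art of Computer Programming}, Vol.~4, Fascicle 3, Addison-Wesley, 2005.

\bibitem{Lagarias} J. C. Lagarias, The Takagi function and its properties, \emph{RIMS K\^oky\^uroku Bessatsu} {\bf B34} (2012), 153--189; arXiv:1112.4205.

\bibitem{LagMad} J. C. Lagarias and Z. Maddock, Level sets of the Takagi function: local level sets, \emph{Monatsh. Math.} {\bf 166} (2012), 201--238; arXiv:1009.0855.

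\bibitem{Maddock} Z. Maddock, Level sets of the Takagi function: Hausdorff dimension, \emph{Monatsh. Math.} {\bf 160} (2010), 167--186.

\bibitem{Shmerkin} P. Shmerkin, On Furstenberg's intersection conjecture, self-similar measures, and the $L^q$ norms of convolutions, \emph{Ann. of Math.} {\bf 189} (2019), 319--391.

\bibitem{Takagi} T. Takagi, A simple example of the continuous function without derivative, \emph{Proc. Phys.-Math. Soc. Japan} {\bf 1} (1903), 176--177.

\end{thebibliography}

\end{document}
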